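\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\cB{\mathcal{B}}
\def\sE{\mathscr{E}}
\def\sF{\mathscr{F}}
\def\sQ{\mathscr{Q}}
\def\fn{\mathfrak{n}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gal}{Gal}

\title{Sharp Power Sum Thresholds for Unlabeled Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In unlabeled sensing, a signal $\xi\in\CC^n$ must be found from an $m\times n$ matrix $A$ and the entries of $A\xi$ listed in an unknown order. Liang, Lu, Tsakiris and Zhi showed that the first $n+1$ power sums of these entries suffice when both $A$ and $\xi$ are generic. We prove that for $m\ge 2n$ the first $2n$ power sums determine \emph{every} signal, and that $2n$ is optimal for $n\ge2$. The matrix may be any one with non-zero maximal minors, once its rows are rescaled generically. For generic $A$ and an arbitrary set of degrees, we find the exact dimension of the set of signals that are not determined. Finally, for generic signals we extend the $n+1$ theorem to arbitrary coprime degrees and to arbitrary matrices with generically rescaled rows; a special case is the weighted recovery conjecture of Mel\'anov\'a, Sturmfels and Winter.
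\end{abstract}

\section{Introduction}

\subsection{Unlabeled Sensing}

Let $A\in\CC^{m\times n}$ have rank $n$. \emph{Unlabeled sensing} \cite{UHV} asks for a vector $\xi\in\CC^n$, given $A$ and a permutation of the coordinates of $A\xi$. For generic $A$, the data determine every $\xi$ when $m\ge 2n$ \cite{UHV}, and they determine a generic $\xi$ as soon as $m>n$ \cite{TPC}. Analogous results hold with permutations replaced by other linear maps \cite{Tsa,PT}. Computing $\xi$ is NP-hard in general \cite{PWC}.

Throughout, \emph{generic} means belonging to a suitable non-empty Zariski open set. Such a set contains almost all real points, so our uniqueness results also apply to real data.

\subsection{Motivation}

Write $[t]=\{1,\dots,t\}$, and let $p_d(y)=\sum_{i\in[m]}y_i^d$. Power sums do not depend on the order of the coordinates. Hence, for any non-empty finite set $D$ of positive integers, the data of the problem give us the polynomial system
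\[
\sQ_D(A,\xi):\qquad p_d(Ax)=p_d(A\xi),\quad d\in D,
\]
in the unknowns $x=(x_1,\dots,x_n)$. We write $\sQ_r$ for $\sQ_{[r]}$.

These systems were introduced by Song, Choi and Shi \cite{SCS}. By Newton's identities, $\sQ_m$ is equivalent to the original problem. For generic $A$, the system $\sQ_n$ has at most $n!$ solutions \cite{TPC}. The main theorem of Liang, Lu, Tsakiris and Zhi \cite{LLTZ}, on which the algorithm of \cite{LLTZ2} rests, says that $\xi$ is the only solution of $\sQ_{n+1}(A,\xi)$ if $m>n$ and both $A$ and $\xi$ are generic.

That theorem excludes an unspecified set of signals, needs all $mn$ entries of $A$ to be generic, and concerns only the degrees $1,\dots,n+1$. To our knowledge, the only guarantee available for \emph{all} signals is the one for $\sQ_m$ \cite{SCS}, a system that grows with the number of measurements. Other degrees have been studied for $A=I_n$. Dvornicich and Zannier \cite{DZ} proved that $n+1$ power sums of coprime degrees generate the field of symmetric functions in $n$ variables. This contains Conjecture~6 of Mel\'anov\'a, Sturmfels and Winter \cite{MSW}. Conjecture~7 of \cite{MSW} is the extension to weighted power sums, for which we know of no earlier proof.

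\subsection{Contributions}

We say that $A$ is in \emph{general position} if any $n$ of its rows are linearly independent. For $s\in\CC^m$ we set $A_s=\diag(s)A$. Our first result covers all signals with a number of equations that does not depend on $m$.

\begin{theorem}\label{thm:all}
Let $m\ge 2n$ and let $A\in\CC^{m\times n}$ be any matrix in general position. For generic $s\in\CC^m$ the following holds: for every $\xi\in\CC^n$, the only complex solution of $\sQ_{2n}(A_s,\xi)$ is $\xi$.
\end{theorem}

The second result treats generic matrices for all $m$ and all $D$. Call $\xi$ \emph{ambiguous} if $\sQ_D(A,\xi)$ has a complex solution other than $\xi$, and let $B_A\subseteq\CC^n$ be the constructible set of ambiguous signals. Put
\[
\nu(D)=\min_{q\text{ prime}}\ \#\{d\in D:\ q\nmid d\}.
\]

\begin{theorem}\label{thm:exact}
Let $m\ge n\ge2$, let $A\in\CC^{m\times n}$ be generic, and set
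\[
c=\min\{\,m-n,\ |D|-n,\ \nu(D)\,\}.
\]
\begin{enumerate}
\item If $c<n$, then $B_A$ has codimension exactly $\max\{c,0\}$ in $\CC^n$.
\item If $c\ge n$, then $B_A$ is empty. Moreover, each $\xi\ne0$ is a simple root of $\sQ_D(A,\xi)$, and the subalgebra $\CC[p_d(Ax):d\in D]$ has finite codimension in $\CC[x]$.
\end{enumerate}
\end{theorem}

Thus a generic signal is determined if and only if $m>n$, $|D|>n$ and $\gcd(D)=1$. All signals are determined if and only if $m\ge2n$, $|D|\ge 2n$ and $\nu(D)\ge n$. In particular, neither the number of rows nor the number of equations in Theorem~\ref{thm:all} can be lowered when $n\ge2$, even if other degrees or only real solutions are considered (Remark~\ref{rem:real}). For $n<r<2n$ and $m\ge r$, the signals missed by $\sQ_r$ have codimension exactly $r-n$; those excluded in \cite{LLTZ} therefore have codimension one. The case $n=1$ is trivial, since then $p_d(Ax)=p_d(A)x^d$.

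For generic signals we can drop general position as well, and allow weights. Call $i\in[m]$ \emph{essential} if deleting row $i$ lowers the rank of $A$. Given $\tau\in\RR_{>0}^m$, set $p_d^\tau(y)=\sum_i\tau_iy_i^d$. Let $G$ be the group of permutations of $[m]$ that preserve $\tau$ and fix every index that is not essential.

\begin{theorem}\label{thm:generic}
Let $A\in\CC^{m\times n}$ be any matrix of rank $n$ without zero rows, let $\tau\in\RR^m_{>0}$, and suppose that $|D|\ge n+1$ and $\gcd(D)=1$. For generic $(s,\xi)$, the system
\[
p_d^\tau(A_sx)=p_d^\tau(A_s\xi),\quad d\in D,
\]
has exactly $|G|$ complex solutions, namely the vectors $x$ with $A_sx=\pi(A_s\xi)$ for some $\pi\in G$.
\end{theorem}

If $m>n$ and $A$ is in general position, then $G$ is trivial. This gives the conclusion of \cite{LLTZ} for any coprime degrees, with $m$ generic parameters in the matrix instead of $mn$. For $A=I_n$ we obtain Conjecture~7 of \cite{MSW}, whose unweighted case is the theorem of \cite{DZ}.

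The rescaling cannot be omitted from Theorems~\ref{thm:all} and~\ref{thm:generic} (Remark~\ref{rem:scaling}). One question remains open here: whether $\sQ_{2n}$ is equivalent to the unlabeled sensing problem for all signals when the rescaled matrix is not in general position. For such matrices we prove the equivalence with $4n-1$ equations (Proposition~\ref{prp:spurious}).

Several ingredients come from earlier work. Lemma~\ref{lem:gaps} adapts the classical count of the gaps of a numerical semigroup. Lemma~\ref{lem:rank} is a variant of the Jacobian estimate of Conca, Singh and Soundararajan \cite[\S2]{CSS}. Lemma~\ref{lem:section} is the usual incidence count for a generic subspace, as used for related recovery problems in \cite{Tsa,BDES}. The plan of Section~\ref{sec:field}, to differentiate a coincidence of power sums and then let a Galois group act, is that of Dvornicich and Zannier \cite{DZ}. The transitivity we need there is proved as in the uniform position theorem \cite[Chapter~III]{ACGH}.

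\section{The System $\sQ_{2n}$}

We denote by $\ell_i$ the linear form given by the $i$-th row of $A$. The bulk of Theorem~\ref{thm:all} is the following statement, which says that the power sums admit no spurious solutions.

\begin{proposition}\label{prp:spurious}
Let $A\in\CC^{m\times n}$. Set $r=2n$ if $A$ is in general position, and $r=4n-1$ otherwise. For generic $s$ and all $x,x'\in\CC^n$, if $p_d(A_sx)=p_d(A_sx')$ for all $d\in[r]$, then $A_sx'$ is a permutation of $A_sx$.
\end{proposition}

We shall fix the two signals and let $s$ vary. For $a,b\in\CC^m$, consider the forms
\[
f_d(s)=\sum_{i\in[m]}(a_i^d-b_i^d)\,s_i^d,\qquad d\ge1.
\]
Let $X_r(a,b)\subseteq\CC^m$ be the zero set of $f_1,\dots,f_r$. Let $\Pi(a,b)$ be the set of those $s$ for which $(s_ia_i)_i$ is a permutation of $(s_ib_i)_i$. By Newton's identities, $\Pi(a,b)=X_r(a,b)$ for $r\ge m$. We bound the dimension of $X_r\setminus\Pi$ in two ways.

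\begin{lemma}\label{lem:gaps}
For all $a,b$, the set $X_r(a,b)\setminus\Pi(a,b)$ has codimension at least $\lceil r/2\rceil$ in $\CC^m$.
\end{lemma}
\begin{proof}
This set is the union, over $r<z\le m$, of the sets $X_{z-1}\setminus X_z$. It suffices to show that the Jacobian matrix of $f_1,\dots,f_{z-1}$ has rank at least $(z-1)/2$ at each point $s\in X_{z-1}\setminus X_z$. Put $u_i=s_ia_i$ and $v_i=s_ib_i$, and consider the subalgebra
\[
\cB=\{Q\in\CC[t]:\ Q(u_i)=Q(v_i)\text{ for all }i\in[m]\}.
\]
If $Q$ has degree $z$, then $\sum_i\big(Q(u_i)-Q(v_i)\big)$ is the leading coefficient of $Q$ times $f_z(s)\ne0$. So $\cB$ has no element of degree $z$. As $\cB$ is closed under products, $j$ and $z-j$ are never both degrees of elements of $\cB$. Hence at most $(z-1)/2$ of the integers $1,\dots,z-1$ are such degrees, and the intersection of $\cB$ with the span of $t,\dots,t^{z-1}$ has dimension at most $(z-1)/2$.

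That intersection is the left kernel of the $(z-1)\times m$ matrix $(u_i^d-v_i^d)_{d,i}$, whose rank is therefore at least $(z-1)/2$. Since $s_i\,\partial f_d/\partial s_i=d(u_i^d-v_i^d)$, the same bound holds for the Jacobian matrix.
\end{proof}

Let $\kappa(a,b)$ be the largest number of pairwise disjoint non-empty sets $I\subseteq[m]$ that satisfy $\prod_{i\in I}a_i=\prod_{i\in I}b_i$.

\begin{lemma}\label{lem:kappa}
For $r\le m$ we have $\dim X_r(a,b)\le m-r+\kappa(a,b)$.
\end{lemma}
\begin{proof}
Every component of $X_r$ is a cone, and the $m-r$ forms $f_{r+1},\dots,f_m$ cut $X_r$ down to $\Pi$. It thus suffices to show that $\dim\Pi\le\kappa(a,b)$.

The set $\Pi$ is the union, over all permutations $\pi$, of the linear spaces $L_\pi$ defined by $s_ia_i=s_{\pi(i)}b_{\pi(i)}$ for $i\in[m]$. Join $i$ to $\pi(i)$ whenever $a_ib_{\pi(i)}\ne0$. Each equation involves variables from only one connected component of this graph, and within a component any one variable determines the others. Hence $L_\pi$ has a basis of vectors with disjoint supports. Let $s$ be one of them, with support $I$. Then $(s_ia_i)_{i\in I}$ is a permutation of $(s_ib_i)_{i\in I}$, and taking products gives $\prod_Ia_i=\prod_Ib_i$. So $\dim L_\pi\le\kappa(a,b)$.
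\end{proof}

General position ensures that large values of $\kappa$ are rare.

\begin{lemma}\label{lem:pairs}
Let $A$ be in general position and $0\le j\le n$. The pairs $(x,x')$ with $\kappa(Ax,Ax')\ge j$ form a closed set of dimension at most $2n-j$.
\end{lemma}
\begin{proof}
Fix disjoint non-empty sets $I_1,\dots,I_j$. Let $Y\subseteq\CC^{2n}$ be the cone defined by the $j$ equations $\prod_{i\in I_k}\ell_i(x)=\prod_{i\in I_k}\ell_i(x')$. If $(x,0)\in Y$, then some $\ell_i$ from each $I_k$ vanishes at $x$, and these $j$ forms are independent. So the $n$ equations $x'=0$ cut $Y$ down to dimension $n-j$, whence $\dim Y\le2n-j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:spurious}]
We may assume $m>r$. Consider the constructible set
\[
W=\{(s,x,x'):\ s\in X_r(Ax,Ax')\setminus\Pi(Ax,Ax')\}.
\]
We claim that $\dim W\le m$. For $r=4n-1$, Lemma~\ref{lem:gaps} bounds the dimension of each fiber over $(x,x')\in\CC^{2n}$ by $m-2n$, and the claim follows.

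For $A$ in general position and $r=2n$, partition the pairs $(x,x')$ by the value of $j=\min\{\kappa(Ax,Ax'),n\}$. By Lemma~\ref{lem:pairs}, the part with a given $j$ has dimension at most $2n-j$. The fibers of $W$ over it have dimension at most $m-2n+j$. This is Lemma~\ref{lem:kappa} if $j<n$, and Lemma~\ref{lem:gaps} if $j=n$. The claim follows again.

Consequently the fiber of $W$ over a generic $s$ is finite. It is stable under multiplication of $(x,x')$ by non-zero scalars and does not contain $(0,0)$, so it is empty.
\end{proof}

It remains to rule out genuine permutations. For generic $A$, the next lemma is due to Unnikrishnan, Haghighatshoar and Vetterli \cite{UHV}.

\begin{lemma}\label{lem:perm}
Let $m\ge2n$, let $A$ be in general position, and let $\pi$ be a permutation of $[m]$. For generic $s$, every solution of the linear system
\begin{equation}\label{eq:perm}
s_i\ell_i(x)=s_{\pi(i)}\ell_{\pi(i)}(x'),\quad i\in[m],
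\end{equation}
satisfies $x=x'$.
\end{lemma}
\begin{proof}
For each cycle $(i_1,\dots,i_L)$ of $\pi$ with $L\ge2$, pick an integer $e$ with $1\le e\le L-1$. Choose integers $h_i$ that increase strictly along $i_1,\dots,i_{e+1}$ and decrease strictly along $i_{e+1},\dots,i_L,i_1$. Put $s_i=\epsilon^{h_i}$, divide each equation by the lowest power of $\epsilon$ in it, and let $\epsilon\to0$. The equations of the cycle become
\[
\ell_i(x)=0\quad(i=i_1,\dots,i_e),\qquad \ell_i(x')=0\quad(i=i_{e+2},\dots,i_L,i_1).
\]
A fixed point $i$ of $\pi$ gives $\ell_i(x-x')=0$. By semicontinuity of rank, the solution space of \eqref{eq:perm} for generic $s$ has dimension at most that of this limit system. Let $k$ be the number of cycles of $\pi$, fixed points included.

Suppose $k<n$. The sum of the integers $e$ can take any value from the number of non-trivial cycles up to $m-k>n$, so we can make it equal to $n$. The limit system then forces $x=0$. After that it forces $\ell_i(x')=0$ for $m-n\ge n$ distinct indices, so $x'=0$.

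Suppose $k\ge n$, and take $e=L-1$ for every cycle. The limit system gives $\ell_i(x-x')=0$ for one index in each cycle, so $x=x'$. It also gives $\ell_i(x)=0$ for $m-k$ distinct indices. Its solution space thus has dimension at most $\max\{0,n-m+k\}$. On the other hand, the solutions of \eqref{eq:perm} with $x=x'$ are defined by $m-k$ linear equations on $x$. They form a space of at least this dimension, so for generic $s$ there are no others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $s$ generic for Proposition~\ref{prp:spurious} and for Lemma~\ref{lem:perm} with each of the $m!$ permutations. If $x$ solves $\sQ_{2n}(A_s,\xi)$, then $A_sx$ is a permutation of $A_s\xi$ by the former, and $x=\xi$ by the latter.
\end{proof}

\begin{remark}\label{rem:scaling}
Let $n=2$, let $m\ge3$ be odd, and let $\ell_j=x_1\cos(2\pi j/m)+x_2\sin(2\pi j/m)$. This matrix is in general position. Expanding $\ell_j^d$ in $x_1\pm\sqrt{-1}\,x_2$ and summing over $j$ shows that $p_d(Ax)$ is a polynomial in $x_1^2+x_2^2$ for $d<m$. So without rescaling, even $\sQ_{m-1}(A,\xi)$ has infinitely many solutions for every $\xi$.
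\end{remark}

\section{The Ambiguous Set $B_A$}

In this section $m\ge n\ge2$ and $r=|D|$. Let $\gamma(t)=(t^d)_{d\in D}$, viewed as a column vector. For $y\in\CC^N$, let $\Gamma(y)$ be the $r\times N$ matrix with columns $\gamma'(y_1),\dots,\gamma'(y_N)$. The entries of $\gamma'$ are linearly independent polynomials, so $\Gamma(y)$ has maximal rank for generic $y$. The Jacobian matrix of $\sQ_D(A,\xi)$ at $x$ is $\Gamma(Ax)A$. We establish the two inequalities in Theorem~\ref{thm:exact} separately.

\begin{proposition}\label{prp:upper}
Let $A$ be generic. If $1\le c<n$, then $\dim B_A\le n-c$. If $c\ge n$, then $B_A$ is empty and $\Gamma(A\xi)A$ has rank $n$ for every $\xi\neq0$.
\end{proposition}

\begin{proposition}\label{prp:lower}
Let $A$ be generic. If $c<n$, then $\dim B_A\ge n-\max\{c,0\}$.
\end{proposition}

The first of these rests on two dimension counts.

\begin{lemma}\label{lem:rank}
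Let $\epsilon_1,\dots,\epsilon_N$ be non-zero complex numbers.
\begin{enumerate}
\item The set $\{y\in\CC^N:\sum_i\epsilon_i\gamma(y_i)=0\}$ has codimension at least $\min\{r,N/2\}$.
\item The set $\{(y,w)\in\CC^{2N}:\Gamma(y)w=0\}$ has codimension at least $\min\{r,N\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y_e$ be the set where $\Gamma(y)$ has rank $e$. If $e<r$, then $\dim Y_e\le e$. Indeed, fix the $e$ coordinates that give a basis of the column space. Every other coordinate $t$ has $\gamma'(t)$ in a fixed proper subspace of $\CC^r$, which leaves finitely many values of $t$.

In (1), the part of the set that lies in $Y_e$ has dimension at most $N-e$, by looking at tangent spaces. For $e<r$ its dimension is therefore at most $\min\{e,N-e\}\le N/2$. In (2), the part over $Y_e$ has dimension $\dim Y_e+N-e$. This is at most $N$ for $e<r$, and at most $2N-r$ for $e=r$.
\end{proof}

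\begin{lemma}\label{lem:section}
Let $j\in\{1,2\}$, and let $X\subseteq(\CC^m)^j$ be a closed cone of codimension at least $e$. For generic $A$, the set of linearly independent $j$-tuples $(z_1,\dots,z_j)$ in $\CC^n$ with $(Az_1,\dots,Az_j)\in X$ has dimension at most $jn-e$. It is empty if $e\ge jn$.
\end{lemma}
\begin{proof}
For a fixed independent tuple, the linear map $A\mapsto(Az_1,\dots,Az_j)$ is surjective. Hence the set of all $(A,z_1,\dots,z_j)$ in question has dimension at most $mn+jn-e$, and its fiber over a generic $A$ has dimension at most $jn-e$. A non-empty fiber is stable under scaling, so it has positive dimension.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:upper}]
Put $c_0=\min\{c,n\}\ge1$. Since $c_0\le m-n$ and $c_0\le n$, we have $c_0\le m/2$. Let $x\neq\xi$ be a solution of $\sQ_D(A,\xi)$.

Suppose that $\xi$ and $x$ are linearly independent. By Lemma~\ref{lem:rank}(1) with $N=2m$, the cone $\{(u,v):p_d(u)=p_d(v),\ d\in D\}$ has codimension at least $\min\{r,m\}\ge n+c_0$. By Lemma~\ref{lem:section}, such pairs $(\xi,x)$ form a set of dimension at most $n-c_0$, which is empty if $c_0=n$.

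Otherwise $\{\xi,x\}=\{z,\theta z\}$ with $z\ne0$ and $\theta\neq1$, and we may take $z=\xi$ unless $\xi=0$. There is a prime $q$ such that $\theta^d\ne1$ whenever $q\nmid d$: take a prime factor of the order of $\theta$ if $\theta$ is a root of unity, and any prime if it is not. Then $p_d(Az)=0$ for all $d$ in $D_q=\{d\in D:q\nmid d\}$. By Lemma~\ref{lem:rank}(1), these power sums define a cone of codimension at least $\min\{\nu(D),m/2\}\ge c_0$ in $\CC^m$. There are only finitely many sets $D_q$. So by Lemma~\ref{lem:section}, $z$ lies in a set of dimension at most $n-c_0$, which is empty if $c_0=n$. This proves the assertions on $B_A$.

Finally, let $c\ge n$, and suppose that $\Gamma(A\xi)Az=0$ with $\xi,z\ne0$. By Lemmas~\ref{lem:rank}(2) and~\ref{lem:section}, $z$ is a multiple of $\xi$. Then Euler's relation gives $p_d(A\xi)=0$ for all $d\in D$. So $\xi$ solves $\sQ_D(A,0)$, contradicting $B_A=\emptyset$.
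\end{proof}

For Proposition~\ref{prp:lower} we construct a collision that survives perturbations of the matrix.

\begin{lemma}\label{lem:collision}
Suppose that $n\le r<\min\{m,2n\}$. There is a real $m\times n$ matrix $A_0$, whose first two columns $u,v$ are permutations of each other, such that $[\,\Gamma(u)A_0\mid\Gamma(v)A_0\,]$ has rank $r$ and $\Gamma(v)A_0$ has rank $n$.
\end{lemma}
\begin{proof}
Note that $m\ge3$. Let $P$ be the cyclic shift, $(Pw)_i=w_{i+1}$. Take $u$ generic and $v=Pu$, and write $\Gamma=\Gamma(u)$. Then $\Gamma$ has rank $r$ and $\Gamma(v)=\Gamma P^{-1}$. The first two columns of $A_0$ contribute the vectors $\Gamma u$, $\Gamma Pu$, $\Gamma P^{-1}u$ to the column space of the first matrix.

These three vectors span a space of dimension $\min\{3,r\}$. To see this, specialize $u$ to $(\alpha,\beta,\delta,\dots,\delta)$. They become the columns of
\[
\Gamma(\alpha,\beta,\delta)\begin{pmatrix}\alpha&\beta&\delta\\ \beta&\delta&\alpha\\ (m-2)\delta&\alpha+(m-3)\delta&\beta+(m-3)\delta\end{pmatrix}.
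\]
The second factor is generically invertible, as its determinant at $\delta=0$ is $-\alpha^3-\beta^3$. Moreover, $\Gamma u$ and $\Gamma P^{-1}u$ are independent. For if they were dependent for all $u$, then reversing the order of the coordinates would show the same for $\Gamma u$ and $\Gamma Pu$. Since $\Gamma u\ne0$, the three vectors would then span only a line.

Each further column $w$ contributes $\Gamma w$ and $\Gamma P^{-1}w$. Let $L\subseteq\CC^r$ be the span obtained so far. If $L$ has codimension one, a suitable $w$ fills $\CC^r$, since $\Gamma$ is surjective. If $L$ has codimension at least two, we claim that a suitable $w$ raises its dimension by two. Choose independent linear forms $\eta_1,\eta_2$ vanishing on $L$. The linear forms $\varphi_j=\eta_j\Gamma$ on $\CC^m$ are then independent. If the claim fails, then
\[
\varphi_1(w)\,\varphi_2(P^{-1}w)=\varphi_2(w)\,\varphi_1(P^{-1}w)\quad\text{for all }w.
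\]
Unique factorization gives $\varphi_jP^{-1}=\theta\varphi_j$ for $j=1,2$, with the same constant $\theta$. This is impossible, because the eigenvalues of $P$ are simple.

As $3+2(n-2)\ge r$, the first matrix has rank $r$ for a generic choice of the last $n-2$ columns. For such a choice $\Gamma P^{-1}A_0$ also has rank $n$, because its first two columns are independent and $\Gamma P^{-1}$ has rank $r\ge n$. All generic choices can be made real.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:lower}]
Suppose first that $c=\nu(D)=|D_q|$. The forms $p_d(Ax)$, $d\in D_q$, vanish on a set of dimension at least $n-c\ge1$. For a non-zero $\xi$ in this set and a primitive $q$-th root of unity $\zeta$, the vector $\zeta\xi$ is a second solution.

Suppose next that $c=m-n$, and let $V$ be the column space of $A$. With $P$ the cyclic shift, $V\cap P^{-1}V$ has dimension at least $2n-m=n-c\ge1$. Each of its vectors that is not fixed by $P$ gives an ambiguous signal. The fixed vectors are the multiples of $(1,\dots,1)$. This line is not in $V$ if $m>n$, and it is a proper subspace of $V\cap P^{-1}V$ if $m=n$.

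There remains the case $c=r-n<m-n$. If $r<n$, every fiber of $x\mapsto(p_d(Ax))_{d\in D}$ has positive dimension, so $B_A=\CC^n$. Otherwise $n\le r<\min\{m,2n\}$. Take $A_0$ from Lemma~\ref{lem:collision} and consider
\[
H(A,x,x')=\big(p_d(Ax)-p_d(Ax')\big)_{d\in D}.
\]
It vanishes at $(A_0,e_1,e_2)$, where $e_1,e_2$ are the first two standard basis vectors. At this point its derivative in $(x,x')$ has rank $r$, and its derivative in $x'$ has rank $n$. By the implicit function theorem, for every $A$ in a Euclidean neighborhood of $A_0$, the zeros of $H(A,\cdot,\cdot)$ near $(e_1,e_2)$ form a non-empty manifold of dimension $2n-r$. By the second rank condition, its projection to $x$ is an immersion. Hence $\dim B_A\ge2n-r=n-c$ for these $A$. The set of matrices satisfying this inequality is constructible and contains a Euclidean open set, so it contains a non-empty Zariski open set.
\end{proof}

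\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Propositions~\ref{prp:upper} and~\ref{prp:lower} give everything but the last assertion. Let $c\ge n$, $R=\CC[x]$ and $R_D=\CC[p_d(Ax):d\in D]$. The forms $p_d(Ax)$ have only the origin as a common zero, so $R$ is a finite $R_D$-module. A maximal ideal $\fn$ of $R_D$ other than the homogeneous one is then the contraction of the ideal of some $\xi\ne0$. Since $\xi$ is the only root of $\sQ_D(A,\xi)$ and is simple, $R/\fn R=\CC$. Nakayama's lemma gives $(R/R_D)_\fn=0$. So the finite module $R/R_D$ is supported in at most one point, and has finite dimension over $\CC$.
\end{proof}

\begin{remark}\label{rem:real}
Let $m\ge2n$ and $|D|<2n$, and enlarge $D$ to $2n-1$ elements. Since $A_0$ is real, the implicit function argument works over $\RR$. It gives a non-empty Euclidean open set of real matrices, for each of which two distinct \emph{real} signals have the same power sums of degrees in $D$. For $m<2n$, the cyclic shift argument likewise gives real collisions. So the thresholds $2n$ are sharp over $\RR$ as well.
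\end{remark}

\section{The Field Extension $\sF_D\subseteq\sE$}\label{sec:field}

We now adopt the hypotheses of Theorem~\ref{thm:generic}, and keep the notation $r=|D|$ and $\gamma$. Regard $s$ and $x$ as vectors of variables, and set
\[
\sE=\CC(s,x),\qquad \sF_D=\CC\big(s,\ p_d^\tau(A_sx):d\in D\big).
\]
The column space of $A_s$ contains the $i$-th standard basis vector for every essential $i$, so it is stable under $G$. Hence $G$ acts faithfully on $\sE$, fixing $s$ and permuting the elements $u_i=s_i\ell_i(x)$. Clearly $\sF_D\subseteq\sE^G$. Theorem~\ref{thm:generic} will follow from:

\begin{proposition}\label{prp:field}
The field $\sF_D$ is the fixed field $\sE^G$.
\end{proposition}

We first study the roots of a generic polynomial with exponents in $D$. Let $k\supseteq\CC$ be an algebraically closed field, let $\lambda=(\lambda_d)_{d\in D}$ be algebraically independent over $k$, and put
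\[
K=k(\lambda),\qquad Q(t)=\sum_{d\in D}\lambda_dt^d.
\]
For $w\in k$, let $R_w$ be the set of non-zero roots of $Q-w$ in $\bar K$. Let $g$ be the greatest common divisor of the differences of elements of $D$, and fix $d_0\in D$. Then $\gcd(d_0,g)=1$, and
\begin{equation}\label{eq:zeta}
\gamma(\zeta t)=\zeta^{d_0}\gamma(t),\qquad Q(\zeta t)=\zeta^{d_0}Q(t)\qquad\text{whenever }\zeta^g=1.
\end{equation}

\begin{lemma}\label{lem:transitive}
For $w,w'\in k$, the group $\Gal(\bar K/K)$ acts transitively on $R_w$, and also on the set of pairs $(\alpha,\beta)\in R_w\times R_{w'}$ with $\alpha^g\ne\beta^g$.
\end{lemma}
\begin{proof}
For non-zero $\alpha,\beta$, the vectors $\gamma(\alpha),\gamma(\beta)$ are independent exactly when $\alpha^g\ne\beta^g$. Consider the $k$-variety
\[
U=\{(\alpha,\beta,\lambda):\ \alpha\beta\ne0,\ \alpha^g\ne\beta^g,\ \lambda\cdot\gamma(\alpha)=w,\ \lambda\cdot\gamma(\beta)=w'\}.
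\]
It is a bundle of affine spaces of dimension $r-2$ over an open subset of the plane, so it is irreducible of dimension $r$. Each pair in the statement gives a $\bar K$-point $(\alpha,\beta,\lambda)$ of $U$ of transcendence degree $r$ over $k$, that is, a generic point. Any two such points are therefore related by a $k$-isomorphism of the fields they generate. This isomorphism fixes $\lambda$ and extends to $\bar K$. The same argument with one equation proves transitivity on $R_w$.
\end{proof}

\begin{lemma}\label{lem:relation}
Let $u_1,\dots,u_m,v_1,\dots,v_m$ be non-zero elements of $\bar K$, with the $u_i^g$ pairwise distinct and the $v_i^g$ pairwise distinct. Suppose that $Q(u_i)=Q(v_i)\in k$ for all $i$, and that $\sum_i\tau_i\gamma(u_i)=\sum_i\tau_i\gamma(v_i)$. Then there is a permutation $\pi$ with $u_i=v_{\pi(i)}$ and $\tau_i=\tau_{\pi(i)}$ for all $i$.
\end{lemma}
\begin{proof}
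For $\rho\in\bar K$ put $\omega(\rho)=\sum_{u_j=\rho}\tau_j-\sum_{v_j=\rho}\tau_j$. The hypotheses give
\begin{equation}\label{eq:relation}
\sum_\rho\omega(\rho)\gamma(\rho)=0,\qquad\text{and}\qquad\sum_{\rho\in R_w}\omega(\rho)=0\quad\text{for every }w\in k.
\end{equation}
It suffices to find, for each $i$, an index $j$ with $v_j=u_i$ and $\tau_j=\tau_i$. We may assume that $\alpha:=u_i\ne v_i$. Then $N:=|R_{Q(\alpha)}|\ge2$, so $\alpha\notin K$ by Lemma~\ref{lem:transitive}. Set
\[
O=\{\zeta\alpha:\zeta^g=1\},\qquad \Sigma=\sum_{\rho\in O}\omega(\rho)\gamma(\rho).
\]

We show that $\Sigma\in K^r$. Let $M$ be a finite Galois extension of $K$ containing all $u_j$ and $v_j$, and average the first relation in \eqref{eq:relation} over $\Gal(M/K(\alpha))$. This group fixes $O$ pointwise. By Lemma~\ref{lem:transitive}, it is transitive on $R_w\setminus O$ for each $w$ of the form $Q(u_j)$. Let $\bar\omega_w$ be the mean of $\omega$ on $R_w\setminus O$, taken to be zero if this set is empty. We obtain
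\[
\Sigma+\sum_w\bar\omega_w\sum_{\rho\in R_w\setminus O}\gamma(\rho)=0.
\]
Each sum $\sum_{\rho\in R_w}\gamma(\rho)$ is Galois invariant and so lies in $K^r$. Therefore
\begin{equation}\label{eq:average}
\Sigma-\sum_w\bar\omega_w\sum_{\rho\in R_w\cap O}\gamma(\rho)\ \in\ K^r.
\end{equation}
If $Q(\alpha)=0$ and $g>1$, then $O\subseteq R_0$ and $\sum_{\rho\in O}\gamma(\rho)=0$ by \eqref{eq:zeta}. So the vector in \eqref{eq:average} is $\Sigma$. In all other cases, \eqref{eq:zeta} shows that the elements $\rho\in O$ lie in distinct sets $R_w$, each of cardinality $N$. For these $w$, the second relation in \eqref{eq:relation} gives $\bar\omega_w=-\omega(\rho)/(N-1)$. So the vector in \eqref{eq:average} is $\frac{N}{N-1}\Sigma$. In either case $\Sigma\in K^r$.

Now $\Sigma=\theta\gamma(\alpha)$, where $\theta=\sum_{\zeta^g=1}\omega(\zeta\alpha)\zeta^{d_0}\in\CC$. Since $\gcd(D)=1$ and $\alpha\notin K$, we have $\gamma(\alpha)\notin K^r$, and so $\theta=0$. The set $O$ contains $u_i$, no other $u_j$, and at most one $v_j$. Hence it does contain some $v_j=\zeta u_i$, and $\tau_i=\tau_j\zeta^{d_0}$. As the weights are positive, $\zeta^{d_0}=1$ and $\tau_i=\tau_j$. Finally $\zeta=1$, because $\gcd(d_0,g)=1$.
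\end{proof}

To apply this lemma, we produce the polynomial $Q$ from a generic conormal vector to the image of the power sum map.

\begin{proof}[Proof of Proposition~\ref{prp:field}]
Let $\Phi(s,x)=\sum_i\tau_i\gamma(u_i)$, where $u_i=s_i\ell_i(x)$. No $\ell_i$ is zero, so the $u_i$ are algebraically independent. With $A_i$ the $i$-th row of $A$, the Jacobian matrix of $\Phi$ with respect to $x$ is
\[
J=\sum_{i\in[m]}\tau_is_i\,\gamma'(u_i)A_i.
\]
It has rank $n$, as one sees by putting $s_i=1$ on $n$ independent rows and $s_i=0$ on the rest. So $\sE$ is finite over $\sF_D$. It suffices to show that every $\sF_D$-embedding $\sigma:\sE\to\bar\sE$ is given by an element of $G$. Put $x'=\sigma(x)$, $v_i=\sigma(u_i)=s_i\ell_i(x')$ and $J'=\sigma(J)$. The $v_i$ are algebraically independent, $J'$ has rank $n$, and
\begin{equation}\label{eq:collision}
\Phi(s,x)=\Phi(s,x').
\end{equation}

The derivations $\partial/\partial x_j$ and $\partial/\partial s_i$ extend to $\bar\sE$. Applying the former to \eqref{eq:collision} gives $J=J'\,(\partial x'/\partial x)$, so $J$ and $J'$ have the same column space. Applying $s_i\,\partial/\partial s_i$ gives
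\begin{equation}\label{eq:tangent}
\tau_i\big(u_i\gamma'(u_i)-v_i\gamma'(v_i)\big)=s_iJ'\,\frac{\partial x'}{\partial s_i}.
\end{equation}

Let $\eta_1,\dots,\eta_{r-n}$ be a basis of the left kernel of $J$ over $\sE$; here we use $r>n$. Take new variables $z_1,\dots,z_{r-n}$, and let $L$ be an algebraic closure of $\bar\sE(z)$. The transcendence degree of $L$ over $\CC$ is $m+r$. Put $\eta=\sum_jz_j\eta_j$, and define
\[
Q(t)=t\,\eta\gamma'(t)=\sum_{d\in D}\lambda_dt^d,\qquad \mu_i=\frac{\tau_iQ(u_i)}{\ell_i(x)}.
\]
Since $\eta J'=0$, equation \eqref{eq:tangent} gives $Q(u_i)=Q(v_i)$ for all $i$. The equation $\eta J=0$ reads $\sum_i\mu_iA_i=0$. So $\mu$ is an $L$-point of the space $\Lambda\subseteq\CC^m$ of linear relations among the rows of $A$, which has dimension $m-n$.

The field $L$ is algebraic over $\CC(x,\mu,\lambda)$. Indeed, $u_i$ is a root of the non-constant polynomial $Q(t)-\mu_i\ell_i(x)/\tau_i$, we have $s_i=u_i/\ell_i(x)$, and the $z_j$ are $\sE$-linear combinations of the $\lambda_d$. On the other hand, $\CC(x,\mu)$ has transcendence degree at most $n+(m-n)=m$, and there are $r$ coefficients $\lambda_d$. Comparing transcendence degrees, we conclude that $(x,\mu)$ is a generic point of $\CC^n\times\Lambda$, and that $\lambda$ is algebraically independent over $\CC(x,\mu)$.

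Let $k$ be the algebraic closure of $\CC(x,\mu)$ in $L$. It contains every $Q(u_i)$, so Lemma~\ref{lem:relation} applies. It gives a permutation $\pi$ that preserves $\tau$ and satisfies $u_i=v_{\pi(i)}$. It remains to show that $\pi$ fixes each index $i$ that is not essential.

Suppose that $j=\pi(i)\ne i$ for such an $i$. Then $Q(u_i)=Q(v_j)=Q(u_j)$ and $\tau_i=\tau_j$, so
\[
\mu_i\ell_i(x)=\mu_j\ell_j(x).
\]
As $(x,\mu)$ is a generic point, this identity holds on all of $\CC^n\times\Lambda$. Since $i$ is not essential, some element of $\Lambda$ has non-zero $i$-th coordinate, and hence $\ell_j=\theta\ell_i$ with $\theta\in\CC\setminus\{0\}$. Then the vector with $\mu_i=\theta$, $\mu_j=-1$ and all other coordinates zero lies in $\Lambda$. For this vector the identity reads $\theta\ell_i=-\theta\ell_i$, a contradiction. Thus $\pi\in G$, and $\sigma$ is given by an element of $G$.
\end{proof}

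\begin{proof}[Proof of Theorem~\ref{thm:generic}]
By Proposition~\ref{prp:field}, the morphism $(s,x)\mapsto(s,\Phi(s,x))$ has degree $[\sE:\sF_D]=|G|$ onto the closure of its image. As the characteristic is zero, its fiber through a generic $(s,\xi)$ has exactly $|G|$ points. The coordinates of $A_s\xi$ are pairwise distinct, so the vectors $x$ with $A_sx=\pi(A_s\xi)$, $\pi\in G$, give $|G|$ distinct points of this fiber. They are therefore all of it.
\end{proof}

\end{document}
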